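\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathbin{\hat\otimes}}

\title[Cubical covariant and cocartesian model structures]{A direct construction of the cubical covariant and cocartesian model structures}
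\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arakawa, Carranza, and Kapulkin that left fibrations and cocartesian fibrations over any cubical set are the fibrant objects of model structures Quillen equivalent to the simplicial ones. We also give a direct proof of their Bousfield--Kan formula.
\end{abstract}

\maketitle

\section*{Introduction}

A diagram of spaces or of $(\infty,1)$-categories is often best presented as a fibration over its domain. For simplicial sets, such fibrations are organized by the covariant and cocartesian model structures of Joyal and Lurie \cite{HTT}. Cubical sets with connections also model $(\infty,1)$-categories, by work of Doherty, Kapulkin, Lindsey, and Sattler \cite{DKLS}, and Arakawa, Carranza, and Kapulkin \cite{ACK} have extended this comparison to fibrations. The purpose of this paper is to give a simpler proof of their main result.

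\begin{theorem*}[cf.\ Theorem~\ref{main}]
Let $B$ be any cubical set.
\begin{enumerate}
\item There is a model structure on $\cSet_{/B}$ with the monomorphisms as cofibrations and the left fibrations as fibrant objects. A map of fibrant objects is a weak equivalence exactly when it is a fiberwise homotopy equivalence.
\item There is a model structure on $\cSet^+_{/B^\sharp}$ with the monomorphisms as cofibrations and the cocartesian fibrations, marked at their cocartesian edges, as fibrant objects. A map of fibrant objects is a weak equivalence exactly when it is a fiberwise categorical equivalence.
\end{enumerate}
Triangulation is a left Quillen equivalence from these to the covariant and the cocartesian model structure over $TB$, respectively.
\end{theorem*}

The proof in \cite{ACK} builds the model structures with Nguyen's machinery \cite{Ngu} and first compares them with the simplicial ones over a fibrant base. To reach a general base, it develops cubical straightening over ordinary categories, proves a descent theorem in the $\infty$-category of $\infty$-categories, and combines the two to show invariance under categorical equivalences of the base.

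We use none of these steps, and we never replace the base. Instead, we \emph{define} the weak equivalences by triangulation, so that the model structures exist for formal reasons, and we prove one statement:
\begin{quote}
\emph{If $X\to B$ is a cubical cocartesian fibration, then fibrant replacement of $TX\to TB$ does not change its fibers, up to equivalence.}
\end{quote}
Over a cube, this holds because both $TX$ and its replacement deform onto their fibers over the last vertex. The general case follows by attaching cubes. The description of the fibrant objects, the fiberwise criterion, and the Quillen equivalence then take a paragraph each, and invariance becomes a corollary. From the literature we take the basic properties of the simplicial model structures, a left transfer theorem, and the theory of \cite{DKLS}, which concerns $B=\square^0$. All three are also available to \cite{ACK}, and no result of \cite{ACK} is used.

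Several of the ingredients have earlier sources. Moving a lifting problem to the last vertex along connections is the idea behind \cite[Prop.~2.6]{ACK}, and restricting to the face below a vertex appears in \cite[Lem.~6.11]{ACK}. Lemma~\ref{extend} is a case of the equivalence extension property, and its proof is the one in \cite[\S2]{CN}, which goes back to Voevodsky's simplicial model \cite{KL}. The induction over skeleta is modeled on the theory of quasifibrations \cite{DT}, and left transfer is used for the cubical Joyal model structure in \cite{DKLS}.

The other theorem highlighted in \cite{ACK} is a Bousfield--Kan formula for monoidal model categories. We prove it independently of the first, with ``combinatorial'' weakened to ``cofibrantly generated.''

\begin{theorem*}[cf.\ Theorem~\ref{BK}]
In a cofibrantly generated monoidal model category satisfying Muro's unit axiom, the homotopy colimit of a pointwise cofibrant diagram is the realization of its cubical bar construction with respect to any cylinder on the unit.
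\end{theorem*}

The paper is organized as follows. Section~\ref{prelim} states the results we quote. Section~\ref{fibrations} contains the cubical combinatorics, which amounts to two lemmas. Section~\ref{triang} proves the displayed statement on fibers, and Section~\ref{models} deduces the main theorem. Section~\ref{formula} treats the Bousfield--Kan formula.

\medskip
\noindent\textbf{A note on notation.}
For $X$ over $B$, we write $X_b$ for the fiber over a vertex $b$ and $X|A$ for the restriction to a subobject $A\subset B$. Bases are always maximally marked, and we often omit the $\sharp$ on them. We use the same symbols $T\dashv U$ in the marked and unmarked settings.

\section{Preliminaries}\label{prelim}

This section fixes notation, lists the results we take for granted, and records two elementary lemmas.

\subsection{Cubical sets}

Until Section~\ref{formula}, cubical sets have faces, degeneracies, and both connections. We write $\otimes$ for the geometric product and $\pp$ for its pushout-product. The open box $\sqcap^n_{i,\varepsilon}\subset\square^n$ omits the face $x_i=\varepsilon$. Its \emph{critical edge} is the edge in direction $i$ whose other coordinates equal $1-\varepsilon$. We call the box \emph{left} if $\varepsilon=1$. We have
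\begin{align*}
(\partial\square^m\subset\square^m)\pp(\sqcap^n_{i,\varepsilon}\subset\square^n)&=(\sqcap^{m+n}_{m+i,\varepsilon}\subset\square^{m+n}),\\
(\sqcap^n_{i,\varepsilon}\subset\square^n)\pp(\partial\square^m\subset\square^m)&=(\sqcap^{n+m}_{i,\varepsilon}\subset\square^{n+m}).
\end{align*}
For $n\ge2$, collapsing the critical edge gives an \emph{inner open box inclusion}. An \emph{inner fibration} is a map with the right lifting property against these, and a \emph{cubical quasicategory} is a cubical set whose map to $\square^0$ is an inner fibration.

Triangulation $T\colon\cSet\to\sSet$ is the cocontinuous functor with $T\square^n=(\Delta^1)^n$. It takes $\otimes$ to $\times$ and has a right adjoint $U$. An edge of $X$ is an \emph{equivalence} if it is invertible in the fundamental category $\Ho X=\Ho TX$.

A \emph{marking} is a set of edges containing the degenerate ones. We write $X^\flat$ and $X^\sharp$ for the minimal and maximal markings, and put $\II=(\square^1)^\sharp$. An edge of $X\otimes Y$ is marked if it is the product of a marked edge and a vertex. The adjunction $T\dashv U$ extends to marked objects by keeping the same marked edges.

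\begin{theorem}[{\cite[Thms.~4.2, 4.16, 6.1, Lems.~2.21, 4.14]{DKLS}}]\leavevmode
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} There is a model structure on $\cSet$ whose cofibrations are the monomorphisms and whose fibrant objects are the cubical quasicategories. Inner open box inclusions are trivial cofibrations, and $T$ is a left Quillen equivalence to the Joyal model structure.
\item\label{C2} There is a cubical set $K$, with exactly two vertices and with an equivalence $0\to1$, such that both inclusions $\{\varepsilon\}\subset K$ are trivial cofibrations. A map of cubical quasicategories is a fibration if and only if it is an inner fibration with the right lifting property against these two inclusions.
\item\label{C3} In a cubical quasicategory, an open box of dimension at least $2$ has a filler if its critical edge is an equivalence.
\end{enumerate}
\end{theorem}

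We call the weak equivalences of \ref{C1}, and those of the Joyal model structure, \emph{categorical equivalences}. Since all objects are cofibrant, $T$ preserves and reflects them. Between Kan complexes they are the homotopy equivalences.

\subsection{The simplicial model structures}

For a simplicial set $S$, we give $\sSet_{/S}$ the covariant model structure and $\sSet^+_{/S}$ the cocartesian one. We regard $\sSet^+$ as the case $S=\Delta^0$. A map over $S$ is a \emph{fiberwise equivalence} if, on the fiber over each vertex, it is a categorical equivalence (unmarked case) or a weak equivalence in $\sSet^+$ (marked case). The \emph{marked left anodyne} maps are the saturation of the following:
\begin{itemize}
\item the minimally marked inner horn inclusions;
\item the inclusions $\Lambda^n_0\subset\Delta^n$, $n\ge1$, marked at the edge $01$;
\item the inclusion $(\Lambda^2_1)^\sharp\cup(\Delta^2)^\flat\subset(\Delta^2)^\sharp$;
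\item the inclusions $A^\flat\subset A^\sharp$ for Kan complexes $A$.
\end{itemize}

\begin{theorem}[{\cite[\S\S2.1.4, 2.2.3, 2.4.1, 2.4.2, 3.1]{HTT}}]\leavevmode
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} Both model structures are combinatorial and simplicial, with tensors $A\times Y$ and $A^\sharp\times Y$ respectively. The cofibrations are the monomorphisms. The fibrant objects are the left fibrations, respectively the cocartesian fibrations marked at their cocartesian edges. Composition with a map $S\to S'$ is left Quillen.
\item\label{S2} A map of fibrant objects is a weak equivalence if and only if it is a fiberwise equivalence.
\item\label{S3} Marked left anodyne maps are trivial cofibrations over any base, and are stable under pushout-product with monomorphisms. Every object of $\sSet^+_{/S}$ has a marked left anodyne map to a fibrant object.
\item\label{S4} The functor $(-)^\flat$ from the sliced Joyal model structure on $\sSet_{/S}$ to $\sSet^+_{/S}$ is left Quillen, and it is a Quillen equivalence for $S=\Delta^0$. Forgetting the marking is left Quillen from the cocartesian to the covariant model structure.
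\item\label{S5} In a fibrant object of $\sSet^+_{/S}$, an edge of a fiber is marked if and only if it is an equivalence in that fiber. If the edge $01$ of a $2$-simplex is marked, then $12$ is marked if and only if $02$ is. If all fibers are Kan complexes, the underlying map to $S$ is a left fibration.
\end{enumerate}
\end{theorem}

An object of $\sSet^+_{/S}$ is fibrant as soon as its pullback to every simplex of $S$ is. Indeed, the horn filling conditions each take place over a simplex, and a cocartesian edge remains cocartesian after pullback to $\Delta^1$.

\begin{lemma}\label{mark}
Let $Y\subset Y'$ be a map in $\sSet^+_{/S}$ that only enlarges the marking. If every map from $Y$ to a fibrant object sends the new marked edges to marked edges, then $Y\subset Y'$ is a trivial cofibration.
\end{lemma}

\begin{proof}
It is a cofibration with the left lifting property against every map out of a fibrant object. Lifting against fibrations between fibrant objects already forces a cofibration to be trivial \cite[Lem.~7.14]{JT}.
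\end{proof}

In particular, if all marked edges of $Y\in\sSet^+$ are equivalences, then $Y^\flat\to Y$ is a weak equivalence. Together with \ref{S4}, this gives:
\begin{enumerate}[label=\textup{(S\arabic*)},start=6]
\item\label{S6} \emph{A map between marked simplicial sets whose marked edges are equivalences is a weak equivalence if and only if its underlying map is a categorical equivalence.}
\end{enumerate}

\subsection{Triangulation over a base}

\begin{lemma}\label{T}
The following hold for marked and for unmarked cubical sets.
\begin{enumerate}
\item The functor $T$ preserves and reflects monomorphisms.
\item For $X$ over $B$ and $A\subset B$, we have $T(X|A)=(TX)|TA$. In particular $(TX)_b=T(X_b)$.
\item For $X$ over $B$, the projection $T(\II\otimes X)\to TX$ is a weak equivalence over $TB$. (In the unmarked case, read $\square^1$ for $\II$.)
\end{enumerate}
\end{lemma}

\begin{proof}
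Call a simplex of $(\Delta^1)^m$ \emph{interior} if it runs from $0^m$ to $1^m$, that is, if it is not in $T\partial\square^m$. Since $T$ preserves monomorphisms by \ref{C1}, building $X$ from its skeleta shows that each simplex of $TX$ is uniquely a pair $(x,s)$ with $x$ a nondegenerate cube and $s$ interior. Every cube is uniquely $y\pi$ with $y$ nondegenerate and $\pi$ a composite of degeneracies and connections, and such a $\pi$ preserves interior simplices.

The triangulation of the cube $y\pi$ therefore sends an interior $s$ to $(y,\pi s)$. As every vertex lies on an interior simplex, this determines $y$ and $\pi$. So $X\to UTX$ is a monomorphism, and (1) follows. If $x$ lies over $b\pi$ with $b$ nondegenerate, then $(x,s)$ lies over $(b,\pi s)$, which belongs to $TA$ exactly when $x$ lies over $A$. This proves (2).

For (3), the unmarked case is \ref{S1}. In the marked case, $T(\II\otimes X)\subset(\Delta^1)^\sharp\times TX$ only marks composites of marked edges, so Lemma~\ref{mark} and \ref{S1} apply.
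\end{proof}

\section{Cocartesian fibrations of cubical sets}\label{fibrations}

We begin with the definitions of \cite[Def.~2.1]{ACK}.

\begin{definition}
Let $p\colon X\to B$ be a cubical map. An edge $e$ of $X$ is \emph{cocartesian} if every lifting problem of $\sqcap^n_{i,1}\subset\square^n$ against $p$, with $n\ge2$ and with critical edge sent to $e$, has a solution. The map $p$ is a \emph{cocartesian fibration} if it is an inner fibration and every edge of $B$ has a cocartesian lift starting at any given vertex over its source. It is a \emph{left fibration} if, in addition, its fibers are Kan complexes.
\end{definition}

Degenerate edges are cocartesian for any inner fibration, so the cocartesian edges form a marking $X^\natural$. Cocartesian edges remain cocartesian after base change.

Let $\sim$ be the equivalence relation on edges of $X$ generated as follows: $e\sim e'$ if they are the restrictions to $\{0\}\otimes\square^1$ and $\{1\}\otimes\square^1$ of a map $K\otimes\square^1\to X$ lying over a composite $K\otimes\square^1\to\square^1\to B$. If $e\sim e'$ lie in a fiber $X_b$, they are isomorphic arrows of $\Ho X_b$. Our goal in this section is the following.

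\begin{proposition}\label{edges}
Let $p\colon X\to B$ be a cocartesian fibration.
\begin{enumerate}
\item If $e$ is cocartesian and $e'\sim e$, then $e'$ is cocartesian.
\item The map $p$ is a left fibration if and only if every edge of $X$ is cocartesian.
\end{enumerate}
\end{proposition}

The proof rests on a uniqueness lemma and a transport lemma.

\subsection{Uniqueness of lifts}

Call a cube $u\colon\square^m\to X$ \emph{initial} if $\square^m$ can be built from $\{0^m\}$ by successive pushouts of left open box inclusions, of dimensions at least $1$, whose critical edges $u$ sends to cocartesian edges. For example, a cocartesian edge is initial.

\begin{lemma}\label{unique}
Let $u,u'\colon\square^m\to X$ be initial cubes with $pu=pu'$ and $u(0^m)=u'(0^m)$. Then there is a map $K\otimes\square^m\to X$, lying over $K\otimes\square^m\to\square^m\to B$, that restricts to $u$ and $u'$ at the vertices $0$ and $1$ of $K$.
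\end{lemma}

\begin{proof}
Take the map to be constant on $K\otimes\{0^m\}$, and extend it over the cubes of $K$ in order of dimension. For an $n$-cube with $n\ge1$, we must extend from $(\partial\square^n\otimes\square^m)\cup(\square^n\otimes\{0^m\})$ to $\square^n\otimes\square^m$. On $\{0^n\}\otimes\square^m$ the map is $u$ or $u'$, so it is initial there. Each box $\sqcap^k_{i,1}$ in the corresponding filtration of $\square^m$ contributes one box $\sqcap^{n+k}_{n+i,1}$. Its critical edge is $\{0^n\}$ times that of $\sqcap^k_{i,1}$, and so is sent to a cocartesian edge. Since $n+k\ge2$, it can be filled.
\end{proof}

Thus two cocartesian edges with the same source and the same image in $B$ are related by $\sim$. Comparing with a degenerate edge, we see that \emph{a cocartesian edge lying in a fiber is an equivalence in that fiber}.

\subsection{Transport to the last vertex}

Call a map of marked cubical sets a \emph{prefibration} if it is an inner fibration and has the right lifting property against all $\sqcap^n_{i,1}\subset\square^n$, $n\ge1$, marked at the critical edge. For $n=1$ this inclusion is $\{0\}\subset\II$. Prefibrations are stable under base change, and $X^\natural\to B^\sharp$ is one for every cocartesian fibration $X\to B$.

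For $n\ge1$, let $F\subset\square^n$ be the face $x_1=1$. The connection
\[
\gamma\colon\square^1\otimes\square^n\to\square^n,\qquad (t,x)\mapsto(\max(t,x_1),x_2,\dots,x_n),
\]
deforms the identity to the projection onto $F$, and it is constant in $t$ on $F$.

\begin{lemma}\label{transport}
Let $X\xrightarrow{f}Y\to(\square^n)^\sharp$ be prefibrations, with $n\ge1$.
\begin{enumerate}
\item There are homotopies $h\colon\II\otimes X^\flat\to X$ and $h\colon\II\otimes Y^\flat\to Y$, compatible with $f$ and lying over $\gamma$, that start at the identity and are constant on $X|F$ and $Y|F$. We write $r$ for the retractions onto $X|F$ and $Y|F$ at which they end.
\item Let $L\subset\square^m$ be the boundary, or a left open box with $m\ge2$. Let $u\colon L\to X$ and $v\colon\square^m\to Y$ form an unmarked lifting problem against $f$, with $v(1^m)\in Y|F$. If the problem $(ru,rv)$ has a solution, then so does $(u,v)$.
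\end{enumerate}
\end{lemma}

\begin{proof}
(1) Construct $h$ first on $Y$ and then on $X$, one cube at a time. Extending over a $k$-cube means filling a box $\sqcap^{k+1}_{1,1}$ with marked critical edge.

(2) If $m=0$, the two problems coincide. Otherwise $1^m\in L$. The homotopy $h(\id\otimes u)$ and a solution of $(ru,rv)$ together give a lift of $h(\id\otimes v)$ on $(\square^1\otimes L)\cup(\{1\}\otimes\square^m)$. Now $\square^m$ is obtained from $L$ by attaching one or two cubes, each of positive dimension and with last vertex $1^m$. Extending the lift over such a $k$-cube means filling a box $\sqcap^{k+1}_{1,0}$ with critical edge $\square^1\otimes\{1^m\}$. This edge is sent to a degenerate edge, because $u(1^m)\in X|F$. So the lift extends to $\square^1\otimes\square^m$, and its restriction to $\{0\}\otimes\square^m$ solves $(u,v)$.
\end{proof}

The lemma \emph{reduces a lifting problem over any base to a single fiber}. Given prefibrations $X\to Y\to B^\sharp$ and a problem for $L\subset\square^m$, pull back along the cube $\square^m\to B$, so that the last vertex lies over $1^m$. Then apply the lemma $m$ times. Each application fixes the last vertex and replaces the base by a face containing $1^m$, so we end with a problem in the fiber over $1^m$. Taking $L=\partial\square^m$ gives:

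\begin{corollary}\label{trivfib}
Let $X\xrightarrow{f}Y\to B^\sharp$ be prefibrations. If each $f_b$ is a trivial fibration of underlying cubical sets, then so is $f$. \qed
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{edges}]
Call an edge \emph{weakly cocartesian} if it is related by $\sim$ to a cocartesian edge. This property is preserved by base change. We claim that, for $B=\square^n$, the retraction $r$ associated with $X^\natural\to B^\sharp\xrightarrow{\id}B^\sharp$ preserves it.

Since $r$ lies over a map of bases, it preserves $\sim$. So it suffices to consider $r(e)$ for a cocartesian edge $e$. The square $u=h(\id\otimes e)$ has faces
\[
e\colon00\to01,\qquad a\colon00\to10,\qquad c\colon01\to11,\qquad r(e)\colon10\to11,
\]
of which $e$, $a$, and $c$ are cocartesian. It is initial: attach $e$, $a$, and $c$, and then fill $\sqcap^2_{1,1}$, whose critical edge is $a$. Choose a cocartesian edge $d$ with the same source and the same image in $B$ as $r(e)$. The edges $e$, $a$, and $d$ form a box $\sqcap^2_{2,1}$ with critical edge $e$. Any filler $u'$ over $pu$ is again initial. Applying Lemma~\ref{unique} to $u$ and $u'$ and restricting to the face $10\to11$ gives $r(e)\sim d$, proving the claim.

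Now let $B$ be arbitrary, and take a lifting problem for a left open box of dimension at least $2$ with weakly cocartesian critical edge. Reduce it to a fiber. By the claim, the critical edge is still weakly cocartesian, so it is an equivalence, and \ref{C3} provides a filler. This proves (1).

If the fibers are Kan complexes, the reduced problem is solvable whatever the critical edge, so all edges are cocartesian. Conversely, if all edges are cocartesian, then all edges of each fiber are equivalences, and the fibers are Kan complexes by \ref{C3}.
\end{proof}

\begin{corollary}\label{deform}
Let $X\to B$ be a cocartesian fibration.
\begin{enumerate}
\item For any $B'\to B$, we have $(X\times_BB')^\natural=X^\natural\times_{B^\sharp}B'^\sharp$.
\item If $B=\square^n$, then $T(X^\natural_{1^n})\subset TX^\natural$ is a weak equivalence in $\sSet^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
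(1) By Lemma~\ref{unique}, a cocartesian edge of the pullback is related by $\sim$ to one whose image in $X$ is cocartesian. Apply Proposition~\ref{edges}(1).

(2) By the claim in the preceding proof and Proposition~\ref{edges}(1), $r$ preserves cocartesian edges. So $h$ is a marked map $\II\otimes X^\natural\to X^\natural$. By Lemma~\ref{T}(3), its triangulation exhibits $T(X^\natural|F)$ as a deformation retract of $TX^\natural$ in $\sSet^+$. Conclude by induction on $n$.
\end{proof}

\section{Triangulating a cocartesian fibration}\label{triang}

The triangulation of a fibration need not be a fibration. In this section, we show that it nevertheless has the correct fibers.

\begin{definition}
An object $Y$ of $\sSet_{/S}$ or $\sSet^+_{/S}$ is \emph{quasi-fibrant} if there is a trivial cofibration $Y\to Z$, with $Z$ fibrant, which is also a fiberwise equivalence.
\end{definition}

\begin{theorem}\label{key}
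If $X\to B$ is a cocartesian fibration of cubical sets, then $TX^\natural$ is quasi-fibrant in $\sSet^+_{/TB}$. If it is a left fibration, then $TX$ is quasi-fibrant in $\sSet_{/TB}$.
\end{theorem}

We need three lemmas. The first explains the use of the definition.

\begin{lemma}\label{qf}
A map of quasi-fibrant objects is a weak equivalence if and only if it is a fiberwise equivalence.
\end{lemma}

\begin{proof}
Extend it to a map between fibrant replacements as in the definition, and apply \ref{S2} and two-out-of-three.
\end{proof}

\begin{lemma}\label{cube}
If $X\to\square^n$ is a cocartesian fibration, then $TX^\natural$ is quasi-fibrant over $S=(\Delta^1)^n$.
\end{lemma}

\begin{proof}
Put $Y=TX^\natural$, and choose a marked left anodyne map $Y\to Z$ with $Z$ fibrant. We show that $Y_v\to Z_v$ is a weak equivalence for each vertex $v$.

Suppose first that $v=1^n$. The map $Y\to Z$ is a weak equivalence in $\sSet^+$ by \ref{S3}, and so is $Y_v\subset Y$ by Corollary~\ref{deform}. By \ref{S3}, the contraction $\Delta^1\times S\to S$ onto $v$ lifts to a homotopy $(\Delta^1)^\sharp\times Z\to Z$ that starts at the identity and is constant on $Z_v$. So $Z_v\subset Z$ is a deformation retract, and two-out-of-three applies.

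In general, the vertices below $v$ span a face $G\subset\square^n$ with last vertex $v$, and $Y|TG=T(X|G)^\natural$. By the first case, it suffices to see that restriction to $TG$ preserves marked left anodyne maps. Restriction preserves colimits, so we check the generators. The preimage of $TG$ in a simplex $\Delta^m\to S$ is an initial segment. If it is all of $\Delta^m$, the generator is unchanged. Otherwise it lies in the face opposite $m$, where the source and target of the generator agree. Finally, the preimage of $TG$ in a Kan complex is a union of components.
\end{proof}

\begin{lemma}\label{extend}
Let $S'\subset S$, and let $Y\to W$ be a trivial cofibration in $\sSet^+_{/S}$ with $W$ fibrant. Suppose that $Y|S'$ is fibrant over $S'$ and that $Y|S'\to W|S'$ is a fiberwise equivalence. Then there is a trivial cofibration $Y\to Z$ with $Z$ fibrant and $Z|S'=Y|S'$.
\end{lemma}

\begin{proof}
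By \ref{S2}, $Y|S'\subset W|S'$ is a trivial cofibration between fibrant objects. So there is a homotopy $H\colon(\Delta^1)^\sharp\times(W|S')\to W|S'$ over $S'$, constant on $Y|S'$, from the identity to a retraction onto $Y|S'$. In particular, $Y|S'$ carries the marking induced from $W$.

Let $Z\subset W$ consist of the simplices $\Delta^k\to W$ that send $\Delta^k\times_SS'$ into $Y|S'$, with the induced marking. Then $Y\subset Z$ and $Z|S'=Y|S'$. By \ref{S3}, $H$ and the constant homotopy on $Z$ extend to a homotopy $(\Delta^1)^\sharp\times W\to W$ over $S$ starting at the identity. Its end fixes $Z$ and sends $W|S'$ into $Y|S'$, so it is a retraction of $W$ onto $Z$. Hence $Z$ is fibrant, and $Y\to Z$ is a retract of $Y\to W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We treat cocartesian fibrations first, and drop the symbol $\natural$. Put $B_n=\sk_nB$ and $X_{(n)}=X|B_n$. Starting from $Z_{(-1)}=\varnothing$, we construct compatible trivial cofibrations
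\[
TX_{(n)}\to Z_{(n)}\quad\text{over }TB_n
\]
which are fiberwise equivalences, with $Z_{(n)}$ fibrant and $Z_{(n)}|TB_{n-1}=Z_{(n-1)}$. Stage $n$ uses the theorem for the base $\partial\square^n$, and it proves the theorem for all bases of dimension at most $n$. So we may assume the former by induction.

Put $S=T\square^n$ and $S'=T\partial\square^n$. For each nondegenerate $n$-cube $b$ of $B$, let $X^b=X\times_B\square^n$, and let $P^b$ be the pullback of $Z_{(n-1)}$ to $S'$. The induced map
\[
g\colon T(X^b|\partial\square^n)\to P^b
\]
is a fiberwise equivalence by Lemma~\ref{T}(2). Its source is quasi-fibrant by induction and its target is fibrant, so it is a weak equivalence. Form the pushout
\[
Y^b=TX^b\cup_{T(X^b|\partial\square^n)}P^b,
\]
so that $Y^b|S'=P^b$, and choose a trivial cofibration $Y^b\to W$ with $W$ fibrant over $S$. All objects are cofibrant, so $TX^b\to Y^b$ is a weak equivalence by left properness. By Lemmas~\ref{cube} and~\ref{qf}, $TX^b\to W$ is then a fiberwise equivalence. Since $g$ is one too, so is $P^b\to W|S'$. Lemma~\ref{extend} now gives a trivial cofibration $Y^b\to Z^b$ with $Z^b$ fibrant over $S$ and $Z^b|S'=P^b$. Define
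\[
Z_{(n)}=Z_{(n-1)}\cup_{\coprod_bP^b}\coprod_bZ^b .
\]

Each simplex of $TB_n$ outside $TB_{n-1}$ comes from a unique $b$ and a unique simplex of $S$ outside $S'$. Therefore $Z_{(n)}$ restricts to $Z_{(n-1)}$ over $TB_{n-1}$ and pulls back to $Z^b$ along each $Tb$. Fibrancy can be checked over simplices, so $Z_{(n)}$ is fibrant. Moreover, $X_{(n)}$ is obtained from $X_{(n-1)}$ by attaching the $X^b$ along the $X^b|\partial\square^n$. Hence
\begin{equation}\label{step}
TX_{(n)}\cup_{TX_{(n-1)}}Z_{(n-1)}\longrightarrow Z_{(n)}
\end{equation}
is a pushout of $\coprod_b(Y^b\to Z^b)$, and so is a trivial cofibration. It follows that $TX_{(n)}\to Z_{(n)}$ is a trivial cofibration. It is a fiberwise equivalence: for $n=0$ the fibers are the maps $TX_b\to Z^b$, and later stages do not change the fibers. This completes the construction.

The union $Z=\bigcup_nZ_{(n)}$ is fibrant over $TB$. The map $TX\to Z$ is a fiberwise equivalence, and it is a countable composite of pushouts of the maps \eqref{step}. This proves the first assertion.

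If $X\to B$ is a left fibration, then $TX_b\to Z_b$ is a categorical equivalence by \ref{S6}, and $\Ho TX_b$ is a groupoid. So each $Z_b$ is a Kan complex, and $Z\to TB$ is a left fibration. By \ref{S4}, the underlying map $TX\to Z$ is a covariant trivial cofibration, which proves the second assertion.
\end{proof}

\section{Model structures for left fibrations and cocartesian fibrations}\label{models}

We are ready to prove the main theorem, treating its two halves together.

\begin{theorem}\label{main}
For every cubical set $B$, the categories $\cSet_{/B}$ and $\cSet^+_{/B^\sharp}$ carry model structures with the following properties.
\begin{enumerate}
\item The cofibrations are the monomorphisms, and the weak equivalences are the maps that $T$ sends to covariant, respectively cocartesian, equivalences over $TB$.
\item The fibrant objects are the left fibrations $X\to B$, respectively the objects $X^\natural$ for cocartesian fibrations $X\to B$.
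\item A map $f$ of fibrant objects is a weak equivalence if and only if each $f_b$ is a homotopy equivalence, respectively a categorical equivalence.
\item The functors $T\colon\cSet_{/B}\to\sSet_{/TB}$ and $T\colon\cSet^+_{/B^\sharp}\to\sSet^+_{/TB}$ are left Quillen equivalences.
\end{enumerate}
\end{theorem}

A model structure is determined by its cofibrations and fibrant objects, so these are the model structures of \cite{ACK}.

To identify the fibrant objects, we use the set $J$ of all maps over $B^\sharp$ of the following forms:
\begin{enumerate}[label=(J\arabic*)]
\item the inner open box inclusions, minimally marked;
\item the inclusions $\sqcap^n_{i,1}\subset\square^n$, $n\ge1$, marked at the critical edge;
\item the inclusions $\{\varepsilon\}\subset K$, minimally marked and lying over a vertex of $B$;
\item the identity of $K\otimes\square^1$, lying over an edge of $B$ via the projection, where the source is marked at $\{0\}\otimes\square^1$ and the target also at $\{1\}\otimes\square^1$.
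\end{enumerate}
In the unmarked case, $J$ denotes the set of underlying maps. We call a map, or an object over $B$, \emph{$J$-injective} if it has the right lifting property against $J$. By adjunction, an unmarked map $f$ is $J$-injective exactly when $f^\sharp$ is.

\begin{lemma}\label{Jtriv}
The functor $T$ sends the maps of $J$ to trivial cofibrations over $TB$.
\end{lemma}

\begin{proof}
By \ref{S4}, it suffices to treat the marked case. For (J1) and (J3), use \ref{C1}, \ref{C2}, and \ref{S4}. For (J4), a map from the triangulated source to a fibrant object sends the two copies of the edge $0\to1$ of $K$ to equivalences in fibers, hence to marked edges. Applying \ref{S5} to the two triangles of the square between them shows that $\{1\}\times\Delta^1$ is sent to a marked edge. So Lemma~\ref{mark} applies.

For (J2), we use the usual prism decomposition (cf.\ \cite[Prop.~2.1.2.6]{HTT} and \cite[Prop.~4.1]{ACK}). After permuting coordinates, the triangulated map is
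\[
(T\partial\square^{n-1}\times\Delta^1)\cup(T\square^{n-1}\times\{0\})\subset T\square^{n-1}\times\Delta^1,
\]
marked at $\{0^{n-1}\}\times\Delta^1$. Attach the prisms $\Delta^k\times\Delta^1$ over the nondegenerate interior simplices of $T\square^{n-1}$ in order of dimension. Within a prism, attach the simplices $(0,0),\dots,(j,0),(j,1),\dots,(k,1)$ for $j=k,\dots,0$, each along $\Lambda^{k+1}_j$. This horn is inner unless $j=0$. In that case its first edge is the marked one, since interior simplices start at $0^{n-1}$. So the map is marked left anodyne.
\end{proof}

\begin{lemma}\label{Jinj}
The $J$-injective objects are the objects listed in Theorem~\ref{main}(2).
\end{lemma}

\begin{proof}
If $X\to B$ is a cocartesian fibration, then $X^\natural$ lifts against (J1) and (J2) by definition, against (J3) because its fibers are cubical quasicategories, and against (J4) by Proposition~\ref{edges}(1). Conversely, let $X$ be a $J$-injective marked object. By (J1) and (J2), it is a cocartesian fibration whose marked edges are cocartesian. Given a cocartesian edge $e$, choose a marked edge with the same source and the same image in $B$. Lemma~\ref{unique} and (J4) show that $e$ is marked. The unmarked case now follows from Proposition~\ref{edges}(2).
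\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence.} We use \cite[Thm.~2.2.1]{HKRS}, in the following form. Let $L$ be a left adjoint between locally presentable categories, whose target is a cofibrantly generated model category with all objects cofibrant. Suppose that each codiagonal $X\sqcup X\to X$ in the source factors as a map sent by $L$ to a cofibration, followed by a map sent to a weak equivalence. Then the source has a model structure whose cofibrations and weak equivalences are created by $L$. By Lemma~\ref{T}, this applies to $T$ with the cylinder $\II\otimes X$. This gives (1), and $T$ is left Quillen.

\emph{Weak equivalences.} Let $f$ be a map of $J$-injective objects. By Lemma~\ref{Jinj} and Theorem~\ref{key}, $Tf$ is a map of quasi-fibrant objects. So $f$ is a weak equivalence if and only if $Tf$ is a fiberwise equivalence. The fibers of $Tf$ are the maps $T(f_b)$, and in the marked case their marked edges are equivalences. By \ref{S6} and \ref{C1}, we conclude that $f$ is a weak equivalence if and only if each $f_b$ is a categorical equivalence. Thus (3) will follow from (2).

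\emph{Fibrant objects.} Fibrant objects are $J$-injective by Lemma~\ref{Jtriv}. Conversely, let $X$ be $J$-injective, and choose a weak equivalence $X\to Y$ with $Y$ fibrant. Factor it by the small object argument as
\[
X\xrightarrow{\ j\ }P\xrightarrow{\ q\ }Y,
\]
with $j$ a relative $J$-cell complex and $q$ a $J$-injective map. Then $q$ is a weak equivalence of $J$-injective objects, so each $q_b$ is a categorical equivalence. Each $q_b$ is also a fibration by \ref{C2}, and hence a trivial fibration. By Corollary~\ref{trivfib} (applied to $q^\sharp$ in the unmarked case), the underlying map of $q$ is a trivial fibration. In the marked case $q$ also reflects marked edges: if $q(e)$ is cocartesian, then so is $e$, since a box can be filled in $Y$ and the filler lifted along $q$. So $q$ is a trivial fibration, and $P$ is fibrant. As $X$ is $J$-injective, $j$ has a retraction, and so $X$ is fibrant. This proves (2).

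\emph{The Quillen equivalence.} The right adjoint of $T$ is $RZ=B\times_{UTB}UZ$. All objects are cofibrant and $T$ reflects weak equivalences. By \cite[Cor.~1.3.16]{Hov}, it remains to show that the counit $TRZ\to Z$ is a weak equivalence for fibrant $Z$. The object $RZ$ is fibrant, so $TRZ$ is quasi-fibrant by (2) and Theorem~\ref{key}. On the fiber over $b$, the counit is $TU(Z_b)\to Z_b$. This is a categorical equivalence by \ref{C1}, since $Z_b$ is a quasicategory. By \ref{S6} and Lemma~\ref{qf}, the counit is a weak equivalence. This proves (4).
\end{proof}

Invariance in the base and the comparison along the other slice adjunction, which are intermediate steps in \cite{ACK}, now follow from the simplicial theory.

\begin{corollary}
The following hold for both the covariant and the cocartesian model structures.
\begin{enumerate}
\item Composition with a categorical equivalence $f\colon B\to B'$ of cubical sets is a left Quillen equivalence.
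\item For a quasicategory $\C$, the functor $U$ from objects over $\C$ to objects over $U\C$ is a right Quillen equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
Composition with a categorical equivalence of simplicial sets is a left Quillen equivalence for both model structures, by \cite[Thm.~5.2.14]{Cis} and \cite[Prop.~3.3.1.1]{HTT}. For (1), use $Tf_!=(Tf)_!T$ and Theorem~\ref{main}. For (2), the left adjoint is $T$ followed by composition with $TU\C\to\C$.
\end{proof}

\section{The Bousfield--Kan formula}\label{formula}

In this section, as in \cite[Thm.~8.5]{ACK}, we work with the cube category $\square_\varnothing$ without connections. The cubical nerve of a category $\C$ has as $n$-cubes the functors $[1]^n\to\C$.

Let $\M$ be a biclosed monoidal category with a model structure satisfying the pushout-product axiom. \emph{Muro's unit axiom} \cite{Mur} asks for a cofibrant replacement $q\colon\tilde\one\to\one$ such that $q\otimes A$ and $A\otimes q$ are weak equivalences for all objects $A$. It implies that $\tilde\one\otimes-$ and $-\otimes\tilde\one$ preserve and reflect weak equivalences.

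\begin{theorem}\label{BK}
Suppose that $\M$ is cofibrantly generated and satisfies Muro's unit axiom. Let $\one\sqcup\one\to I\to\one$ factor the codiagonal as a cofibration followed by a weak equivalence. If $F\colon\C\to\M$ is a small diagram of cofibrant objects, then its homotopy colimit is
\[
\int^{[1]^n\in\square_\varnothing}I^{\otimes n}\otimes B_n(\ast,\C,F),\qquad\text{where}\quad B_n(\ast,\C,F)=\coprod_{d\colon[1]^n\to\C}F(d(0^n)).
\]
\end{theorem}

The argument is the two-variable comparison of weighted colimits due to Gambino \cite{Gam}, applied to the realization functor considered in \cite{Law} and \cite{ACK}. We do not need a model structure on cubical sets, or to make the unit cofibrant.

\begin{proof}
By the universal property of $\square_\varnothing$ as the monoidal category generated by an interval \cite[Thm.~4.2]{GM}, there is a cocontinuous strong monoidal functor $\Phi$ from cubical sets to $\M$ with $\Phi\square^1=I$. It sends $\partial\square^0\subset\square^0$ to $\varnothing\to\one$, and every other boundary inclusion to an iterated pushout-product of $\one\sqcup\one\to I$. So the pushout-product of any of these maps with a (trivial) cofibration, on either side, is a (trivial) cofibration. In particular, for every cubical set $L$, the functor $\Phi L\otimes-$ is left Quillen and $\tilde\one\otimes\Phi L$ is cofibrant.

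Put $W(c)=N(\C_{c/})$ and $V=\Phi W$. Since $W(c)_n=\coprod_d\C(c,d(0^n))$, the coend in the statement is the functor tensor product $V\otimes_\C F$.

\emph{Step 1: $V\otimes_\C-$ preserves weak equivalences of pointwise cofibrant diagrams.} Degeneracies preserve the vertex $0^n$, so a cube of $W(c)$ is degenerate exactly when its image $d$ in $N\C$ is. Hence $\sk_nW$ is obtained from $\sk_{n-1}W$ by attaching $\C(-,d(0^n))\times\square^n$ along its boundary for each nondegenerate $d$. Thus $V\otimes_\C F$ is, naturally in $F$, a sequential colimit of pushouts of the maps
\[
\coprod_d\Phi(\partial\square^n)\otimes F(d(0^n))\longrightarrow\coprod_d\Phi(\square^n)\otimes F(d(0^n)).
\]
These are cofibrations of cofibrant objects, so the gluing lemma and its analog for sequences apply.

We may therefore assume that $F$ is projectively cofibrant, and it remains to show that $V\otimes_\C F\to\one\otimes_\C F=\colim F$ is a weak equivalence.

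\emph{Step 2: each map $A=\tilde\one\otimes V(c)\to\tilde\one$ is a weak equivalence.} By Muro's axiom, $I\otimes\tilde\one\to\tilde\one$ is a weak equivalence of cofibrant objects. Tensoring with the cofibrant object $A$ and using the axiom again, we find that $A\otimes I\to A$ is a weak equivalence. Hence so are both ends $A\to A\otimes I$. The initial object of $\C_{c/}$ gives a section $\tilde\one\to A$ and a contraction $W(c)\otimes\square^1\to W(c)$. The induced map $A\otimes I\to A$ is the identity on one end and the composite $A\to\tilde\one\to A$ on the other. So this composite is a weak equivalence, and two-out-of-six proves the claim.

\emph{Step 3.} The functor $-\otimes_\C F$ sends pointwise trivial cofibrations to trivial cofibrations. Indeed, the pushout-product of such a map $k$ with a generating projective cofibration $\C(c,-)\cdot j$ is $k(c)\pp j$. By Ken Brown's argument, $-\otimes_\C F$ preserves weak equivalences of pointwise cofibrant weights. Applying this to Step 2 shows that
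\[
\tilde\one\otimes(V\otimes_\C F)\to\tilde\one\otimes\colim F
\]
is a weak equivalence. Since $\tilde\one\otimes-$ reflects weak equivalences, the theorem follows.
\end{proof}

\begin{thebibliography}{HKRS17}

\bibitem[ACK25]{ACK} K.~Arakawa, D.~Carranza, and K.~Kapulkin, \emph{Cubical models of $\infty$-presheaves and the Bousfield--Kan formula}, arXiv:2511.12809 (2025).

\bibitem[Cis19]{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[CN22]{CN} D.-C.~Cisinski and H.~K.~Nguyen, \emph{The universal coCartesian fibration}, arXiv:2210.08945 (2022).

\bibitem[DKLS24]{DKLS} B.~Doherty, K.~Kapulkin, Z.~Lindsey, and C.~Sattler, \emph{Cubical models of $(\infty,1)$-categories}, Mem. Amer. Math. Soc. \textbf{297} (2024); arXiv:2005.04853.

\bibitem[DT58]{DT} A.~Dold and R.~Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. \textbf{67} (1958).

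\bibitem[Gam10]{Gam} N.~Gambino, \emph{Weighted limits in simplicial homotopy theory}, J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem[GM03]{GM} M.~Grandis and L.~Mauri, \emph{Cubical sets and their site}, Theory Appl. Categ. \textbf{11} (2003).

\bibitem[HKRS17]{HKRS} K.~Hess, M.~K\k{e}dziorek, E.~Riehl, and B.~Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. \textbf{10} (2017).

\bibitem[Hov99]{Hov} M.~Hovey, \emph{Model categories}, American Mathematical Society, 1999.

\bibitem[JT07]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431} (2007).

\bibitem[KL21]{KL} K.~Kapulkin and P.~L.~Lumsdaine, \emph{The simplicial model of univalent foundations (after Voevodsky)}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[Law17]{Law} T.~Lawson, \emph{Localization of enriched categories and cubical sets}, Theory Appl. Categ. \textbf{32} (2017).

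\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Mur15]{Mur} F.~Muro, \emph{On the unit of a monoidal model category}, Topology Appl. \textbf{191} (2015).

\bibitem[Ngu19]{Ngu} H.~K.~Nguyen, \emph{Covariant \& contravariant homotopy theories}, arXiv:1908.06879 (2019).

\end{thebibliography}

\end{document}
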